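\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\rank}{rank}

\title{The gap above the Fisher-type bound for spherical $2e$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let
\[
M(d,e)=\binom{d+e-1}{e}+\binom{d+e-2}{e-1}
\]
be the Fisher-type lower bound for the size of a spherical $2e$-design in
$S^{d-1}$. Designs with $M(d,e)$ and $M(d,e)+1$ points are called \emph{tight}
and \emph{almost tight}. Glazyrin and Nozaki (2026) excluded almost tight
designs for $2\le e\le12$ and $d>2$, and for each larger $e$ when $d$ is
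sufficiently large. We exclude them for all $e>1$ and $d>2$, which completes
their classification. No computer calculation is needed.

We then show that the gap above the bound grows with the dimension. A spherical
$2e$-design that is not tight has at least $M(d,e)+c_ed$ points if $e\ge3$, and
at least $M(d,2)+c_2d/\log d$ points if $e=2$, where $c_e>0$ depends only on $e$.
\end{abstract}

\section{Introduction}

Following Delsarte, Goethals, and Seidel \cite{DGS77}, we call a finite multiset
$X\subset S^{d-1}$ a \emph{spherical $t$-design} if each polynomial of degree at
most $t$ has the same average over $X$ as over the sphere. They showed that for
$t=2e$ this forces
\begin{equation}\label{eq:fisher}
|X|\ge M(d,e):=\binom{d+e-1}{e}+\binom{d+e-2}{e-1}.
\end{equation}
We call $s=|X|-M(d,e)$ the \emph{excess} of $X$. The design is \emph{tight} if
$s=0$ and \emph{almost tight} if $s=1$. By a theorem of Bannai and Damerell
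\cite{BD79}, the excess is positive whenever $e>2$ and $d>2$.

Excess one has been studied in several recent papers. Gorbachev \cite{Gor26}
excluded it for $(d,e)=(3,2)$. Singh and Singh Parmar \cite{SS26} excluded it
for $e\in\{2,3\}$ and $d>2$, for $3\le d\le e+1$, and for some further families.
Glazyrin and Nozaki \cite{GN26} showed that for each $e>1$ it occurs in at most
finitely many dimensions, and, with a computer, that for $2\le e\le12$ it occurs
in no dimension $d>2$.

Our first result settles the problem: \emph{there is no almost tight spherical
$2e$-design in $S^{d-1}$ for any $e>1$ and $d>2$} (Theorem~\ref{thm:almost}).
A test polynomial shows that $d\ge e^2+2$. A $p$-adic argument then restricts
the prime powers dividing $d,d+2,d+4,\dots$, and a counting argument shows that
numbers of this size cannot meet the restrictions.

Less is known about larger excess. Linear programming improves
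\eqref{eq:fisher} when $d$ is small in terms of $e$ \cite{BN98}, but it is
conjectured to give nothing for $d\ge e^2+2$ \cite{NN03}. Excess two is excluded
for $(d,e)=(3,2)$ in \cite{SS26,GN26}, and the semidefinite certificates of
\cite{GN26} exclude finitely many other sizes, all with $e\le5$ and $d\le29$.
Our second result (Theorem~\ref{thm:gap}) is that a positive excess always
satisfies
\[
s\ge c_e\,d\quad(e\ge3),\qquad s\ge c_2\,\frac d{\log d}\quad(e=2),
\]
with $c_e>0$ depending only on $e$. For fixed $e$ and large $d$, the best
earlier bound we know of is $s\ge2$, from \cite{GN26}.

Both proofs start from the duality of Mimura \cite{M90}, as applied to
$2e$-designs in \cite{SS26,GN26}. For $s\ge2$ it no longer determines the inner
products, but it confines them to $e$ short intervals. The graphs defined by
these intervals have adjacency matrices close to matrices of low rank. We
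exploit this through an approximate form of the Larman--Rogers--Seidel theorem
\cite{LRS77,N11}, and by constructing a nonzero integer minor of absolute value
less than one.

Section~\ref{sect:prelim} collects facts about Gegenbauer polynomials and the
duality. Section~\ref{sect:cond} gives two necessary conditions for almost tight
designs, and Section~\ref{sect:almost} deduces the classification.
Section~\ref{sect:struct} describes designs of small excess in high dimensions.
Section~\ref{sect:gap} proves the lower bound on the excess.

\section{Preliminaries}\label{sect:prelim}

Unless stated otherwise, $d\ge3$. For members of a multiset, $x\ne y$ means that
they are different members. Let $\mu$ be the probability measure on $[-1,1]$
proportional to $(1-t^2)^{(d-3)/2}dt$. Let $G_k$ be its orthogonal polynomials,
scaled so that $G_k(1)$ is the dimension of the space of spherical harmonics of
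degree $k$. The addition formula \cite{DGS77} gives
$\sum_{x,y\in X}G_k(\langle x,y\rangle)\ge0$ for every finite $X\subset S^{d-1}$.
If $X$ is a $2e$-design with $N$ points, then
\begin{equation}\label{eq:quad}
\sum_{y\in X}f(\langle x,y\rangle)=N\int f\,d\mu\qquad(x\in X,\ \deg f\le2e).
\end{equation}

Put $R_n=G_0+\dots+G_n$, and abbreviate $R=R_e$ and $M=M(d,e)=R(1)$. We use the
following classical facts \cite{DGS77,BD79,Sz75}. The $R_n$ are Jacobi
polynomials, orthogonal with respect to $(1-t)\,d\mu$, and
\begin{equation}\label{eq:ode}
(1-t^2)R''-(1+dt)R'+e(d+e-1)R=0.
\end{equation}
Moreover $R_n=C_n+C_{n-1}$, where
\begin{equation}\label{eq:C}
C_n(t)=\sum_{i=0}^{\lfloor n/2\rfloor}(-1)^i\binom{n-i}{i}
\frac{(d/2)_{n-i}}{(n-i)!}\,(2t)^{n-2i}
\end{equation}
and $(x)_n=x(x+1)\cdots(x+n-1)$. With $a_n=n/(d+2n-2)$, this gives
\begin{equation}\label{eq:top}
R_n(t)=\frac{d(d+2)\cdots(d+2n-2)}{n!}
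\Bigl(t^n+a_nt^{n-1}-\frac{n-1}2a_nt^{n-2}+\cdots\Bigr).
\end{equation}
The three-term recurrence is
\begin{equation}\label{eq:rec}
tR_n=a_{n+1}R_{n+1}+(a_n-a_{n+1})R_n+(1-a_n)R_{n-1}\qquad(n\ge1).
\end{equation}
Indeed, the first two coefficients come from \eqref{eq:top}, and the three add
up to $1$ because $\int R_j\,d\mu=\int tR_n\,d\mu=1$. Hence the numbers
$\nu_n=\int(1-t)R_n^2\,d\mu$ satisfy
\begin{equation}\label{eq:nu}
a_n\nu_n=(1-a_n)\nu_{n-1},\qquad \nu_n=\binom{d+n-2}{n}.
\end{equation}

\begin{lemma}\label{lem:I}
Let $d\ge4$ and $I_n=(d-3)\int R_n(t)(1+t)^{-1}d\mu$. Then $I_n=d+n-2$ for even
$n$, and $I_n=-(n+1)$ for odd $n$.
\end{lemma}

\begin{proof}
A beta integral gives $I_0=d-2$, and then $R_1=1+dt$ gives $I_1=-2$. Dividing
\eqref{eq:rec} by $1+t$ and integrating, we get
\[
d-3=a_{n+1}(I_{n+1}-I_n)+a_n(I_n-I_{n-1})+I_n+I_{n-1}.
\]
The stated values satisfy $a_n(I_n-I_{n-1})=(-1)^nn$ and
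$I_n+I_{n-1}=d-3+(-1)^n$, so they solve this recurrence.
\end{proof}

The next lemma is the duality of \cite[Section~3]{SS26} and
\cite[Section~5]{GN26} in matrix form.

\begin{lemma}\label{lem:W}
Let $X$ be a $2e$-design with $N=M+s$ points, and let
$W=NI-(R(\langle x,y\rangle))_{x,y\in X}$. Then $W$ is positive semidefinite of
rank $s$, it annihilates the restriction to $X$ of each polynomial of degree at
most $e$, and
\[
W_{xx}=s,\qquad |W_{xy}|\le s,\qquad \sum_{y\in X}W_{xy}^2=Ns.
\]
If $s=1$, then $M$ is odd, and there are signs $\sigma_x$ with $\sum\sigma_x=0$
and $R(\langle x,y\rangle)=-\sigma_x\sigma_y$ for $x\ne y$.
\end{lemma}

\begin{proof}
Let $V$ be the $N\times M$ matrix of values on $X$ of an orthonormal basis of
the polynomials of degree at most $e$ on the sphere. The design property gives
$V^{\mathsf T}V=NI$, and the addition formula gives $W=NI-VV^{\mathsf T}$. So
$W/N$ is the orthogonal projection onto $\ker V^{\mathsf T}$, and the first
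assertions follow. If $s=1$, then $W=\sigma\sigma^{\mathsf T}$ for a vector
$\sigma$ of signs orthogonal to the constants. In particular $N$ is even.
\end{proof}

\section{Necessary conditions for almost tight spherical $2e$-designs}
\label{sect:cond}

In this section $e\ge3$, and $X$ is an almost tight $2e$-design in $S^{d-1}$.
We first bound $d$ from below. As in the linear programming bounds of
Boyvalenkov and Nikova \cite{BN98}, we use positivity in degree $2e+3$.

\begin{lemma}\label{lem:large}
We have $d\ge e^2+2$.
\end{lemma}

\begin{proof}
Put $a=a_e$ and $g=(e+1)(2e+3)/(d+4e+2)$, so that $G_{2e+3}$ is a positive
multiple of $t^{2e+3}-gt^{2e+1}+\cdots$. Define
\[
\gamma=g-1-(e-1)a-a^2,\qquad q(t)=t^2+(1-2a)t-2a(1-a)-\gamma .
\]
Over a common denominator,
\[
\gamma=\frac{(d-2)\,\Gamma(d)}{(d+2e-2)^2(d+4e+2)},\qquad
\Gamma(d)=(d+2e-2)(e^2+1-d)+e(e+2).
\]
By \eqref{eq:top}, $(t-1)(R^2-1)$ is a positive multiple of
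\[
t^{2e+1}+(2a-1)t^{2e}+\bigl(a^2-(e+1)a\bigr)t^{2e-1}+\cdots .
\]
It follows that $f=(t-1)(R^2-1)q$ is a positive multiple of $G_{2e+3}$ plus a
polynomial of degree at most $2e$. By Lemma~\ref{lem:W},
$f(\langle x,y\rangle)=0$ for all $x,y\in X$. Summing over $x,y$ and using
\eqref{eq:quad}, we obtain $\int f\,d\mu\le0$.

Write $a'=a_{e+1}$. By \eqref{eq:rec} and \eqref{eq:nu}, the probability measure
$(1-t)R^2d\mu/\nu_e$ has first moment $a-a'$ and second moment $a+a'-2aa'$.
Therefore $\int(1-t)R^2q\,d\mu=-\nu_e\gamma$. Also
$\int(1-t)q\,d\mu=2a/d-2a(1-a)-\gamma$. So $\int f\,d\mu\le0$ becomes
\[
(\nu_e-1)\gamma\le2a\Bigl(1-a-\frac1d\Bigr)=\frac{2e(d-2)(d+e-1)}{d(d+2e-2)^2}.
\]
Suppose $3\le d\le e^2+1$. Then $\Gamma(d)>0$, and $\nu_e-1\ge e(d-2)$ yields
\begin{equation}\label{eq:concave}
\Gamma(d)\le2\Bigl(1+\frac{e-1}d\Bigr)\Bigl(1+\frac{4e+4}{d-2}\Bigr).
\end{equation}
The left side is concave in $d$ and the right side is convex. So
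\eqref{eq:concave} must also hold at $d=3$ or at $d=e^2+1$. At $d=3$ it reads
$3(e-1)(e+1)^2\le(e+2)(4e+5)$, which is false for $e\ge3$. At $d=e^2+1$ the left
side is $e(e+2)\ge15$ and the right side is less than $12$.
\end{proof}

The second condition is arithmetic. Divisibility of the coefficients of $R$ also
underlies the reduction modulo $d$ in \cite{GN26}, and $p$-adic Newton polygons
are used in \cite{SS26}. We need a statement that covers the small primes as
well. Put $k=\lfloor(e-1)/2\rfloor$, and for $0\le j<k$ let
\[
n_j=\begin{cases}d+2j&\text{if $d$ is odd},\\ d/2+j&\text{if $d$ is even}.\end{cases}
\]
We write $v_p$ for the $p$-adic valuation, extended in some way to
$\overline\Q$, and $\Z_{(p)}=\{x\in\Q:v_p(x)\ge0\}$.

\begin{lemma}\label{lem:padic}
Suppose that a prime power $p^b>e$ divides $n_j$, where $0\le j<k$. Then $p$ is
odd. Moreover, $p\mid k+1$ if $e$ is odd, and $p\mid k-j$ if $e$ is even.
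\end{lemma}

\begin{proof}
We have $d/2+j\in p^b\Z_{(p)}$. Let $k\le n\le e$. For each $i$, at least
$\lfloor n/p^i\rfloor$ of the factors of $(d/2)_n$ lie in $p^i\Z_{(p)}$. For
$i=b$ there is such a factor, although $\lfloor n/p^b\rfloor=0$. Hence
$v_p((d/2)_n/n!)>0$, and \eqref{eq:C} shows that $R\in p\Z_{(p)}[t]$. In
particular $p\mid M$. So $p\nmid N$, and $p$ is odd by Lemma~\ref{lem:W}.

Consider the polynomial
\[
f(t)=\frac{R(t)-R(-1)}{1+t}\in p\Z_{(p)}[t].
\]
Let $\theta=\langle x,y\rangle$ with $x\ne y$. Since $R(\theta)=\pm1$, the
number $\theta$ is algebraic and $v_p(\theta)<0$. The numerator of $f(\theta)$
has valuation $0$, so $v_p(f(\theta))=-v_p(\theta)>0$. Also $v_p(f(1))>0$. Now
\eqref{eq:quad} and $p\nmid N$ give $v_p(\int f\,d\mu)>0$.

We have $d\ge4$ by Lemma~\ref{lem:large}, so Lemma~\ref{lem:I} gives
\[
(d-3)\int f\,d\mu=I_e-(d-2)R(-1).
\]
Thus $p\mid I_e$. If $e=2k+1$, then $I_e=-2(k+1)$. If $e=2k+2$, then
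$I_e=(d+2j)+2(k-j)$.
\end{proof}

\section{Classification of almost tight spherical $2e$-designs}\label{sect:almost}

The case $e=2$ of the following theorem is due to \cite{SS26,GN26}, and we
include a short argument for completeness. For large $e$ we use Erd\H os's
device of deleting one term for each prime; see \cite{ES75}.

\begin{theorem}\label{thm:almost}
If $e\ge2$ and $d\ge3$, then no spherical $2e$-design in $S^{d-1}$ has exactly
$M(d,e)+1$ points.
\end{theorem}

\begin{proof}
Suppose that $X$ is such a design.

\emph{The case $e=2$.} Here $N=(d+1)(d+2)/2$ and $R=\frac d2((d+2)t^2+2t-1)$.
Fix $x\in X$. By \eqref{eq:quad} and Lemma~\ref{lem:W}, the sum of
$\langle x,y\rangle$ over each of the two sign classes is $0$. The roots of
$R\pm1$ add up to $-2/(d+2)$. If they are irrational, they must occur equally
often in the corresponding sum. For $R-1$ the sum would then be negative. For
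$R+1$ we would get $N/2-1=d+2$, that is, $d^2-d-10=0$. So both discriminants,
$d(d+1)(d+4)$ and $d(d^2+d-4)$, are squares. This is false for $d=3$. For
$d\ge4$ it is false because
\[
(d+1)(d+4)(d^2+d-4)=(d^2+3d-2)^2-4d-20
\]
lies strictly between $(d^2+3d-3)^2$ and $(d^2+3d-2)^2$.

From now on $e\ge3$. By Lemma~\ref{lem:large}, every $n_j$ exceeds $e^2/2$. Call
a prime \emph{exceptional} if some power of it greater than $e$ divides one of
$n_0,\dots,n_{k-1}$. These primes are restricted by Lemma~\ref{lem:padic}.

\emph{The cases $e=3,4$.} There is no exceptional prime, so $n_0$ divides $6$ or
$12$, respectively. Hence $d=12$ or $d=24$, respectively. But $M(12,3)=442$ and
$M(24,4)=20150$ are even, contrary to Lemma~\ref{lem:W}.

\emph{The case $e=5$.} Only $3$ can be exceptional. One of $n_0,n_1$ is prime to
$3$, so it divides $20$ and therefore equals $20$. Then $d$ is even and the
other is $19$ or $21$. This makes $19$ or $7$ exceptional, a contradiction.

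\emph{The cases $e=6,7,8$.} The numbers $n_{k-2}$ and $n_{k-1}$ are coprime, and
neither is divisible by a prime power greater than $e$. So their product divides
$\operatorname{lcm}(1,\dots,e)$, which is $60$, $420$, $840$, respectively. In
each case this is less than $e^4/4$, a contradiction.

\emph{The case $e\ge9$.} Here $k\ge4$. Put $w=\lceil k/3\rceil\ge2$, and let
$\omega$ be the number of exceptional primes. Each triple $\{3i-2,3i-1,3i\}$
contains at most one odd prime. The exceptional primes are odd, and either they
are all at most $k$ or the only one is $k+1$. Therefore
\[
\omega\le w,\qquad \pi(e)\le1+\lceil(2k+1)/3\rceil=k+2-w,
\]
where $\pi(e)$ is the number of primes up to $e$.

For each prime $p$, choose $j_p$ maximizing $v_p(n_{j_p})$. For $j\ne j_p$ we
have $v_p(n_j)\le v_p(j-j_p)$, so
\[
\sum_{j\ne j_p}v_p(n_j)\le v_p\bigl(j_p!\,(k-1-j_p)!\bigr)\le v_p((k-1)!).
\]
Delete $n_{j_p}$ for each exceptional $p$. At least $k-\omega$ terms remain. For
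any other prime, the $p$-part of $n_{j_p}$ is at most $e$, and it is $1$ if
$p>e$. Estimating the product of the remaining terms, we get
\[
(e^2/2)^{k-\omega}\le(k-1)!\,e^{\pi(e)-\omega}\le(k-1)!\,e^{k+2-w-\omega}.
\]
Hence $(k-1)!\ge(e/2)^{k-\omega}e^{w-2}\ge(e/2)^{k-2}$. This is impossible, since
$(k-1)!=2\cdot3\cdots(k-1)$ has $k-2$ factors, each less than $e/2$.
\end{proof}

The cases $d=2$ and $e=1$ are due to Hong, Mimura, and Sali; see
\cite[Section~4.1]{GN26}. Together with them we obtain the full list.

\begin{corollary}
Let $d\ge2$ and $e\ge1$. An almost tight spherical $2e$-design in $S^{d-1}$ is
either a regular $(2e+2)$-gon, with $d=2$, or a union of two regular simplices
spanning orthogonal subspaces of dimension $d/2$, with $e=1$ and $d$ even.
\end{corollary}

\section{The structure of spherical $2e$-designs with small excess}
\label{sect:struct}

\subsection{Integer matrices close to matrices of low rank}

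Let $\|B\|$ denote the Frobenius norm. We use the standard inequality
$(\operatorname{tr}B)^2\le\|B\|^2\rank B$ and the following consequence of it;
compare \cite{A09}.

\begin{lemma}\label{lem:trace}
Suppose that a real square matrix has $n\ge1$ diagonal entries of absolute value
at least $1/2$, and that the squares of its off-diagonal entries have sum at
most $\Sigma$. Then its rank is at least $n^2/(n+4\Sigma)$.
\end{lemma}

\begin{proof}
Take the corresponding principal submatrix, divide each row by its diagonal
entry, and apply the trace inequality.
\end{proof}

\begin{lemma}\label{lem:det}
Let $B$ be a nonsingular integer matrix of order $k$ with operator norm at most
$b$. If $\rank L\le r<k$, then
\[
1\le b^{\,r}\Bigl(\frac{\|B-L\|^2}{k-r}\Bigr)^{(k-r)/2}.
\]
\end{lemma}

\begin{proof}
The singular values of $B$ have product $|\det B|\ge1$. The largest $r$ are at
most $b$. By the Eckart--Young theorem, the squares of the others have sum at
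most $\|B-L\|^2$. Apply the inequality of arithmetic and geometric means.
\end{proof}

For $\epsilon=0$, the conclusion of the next lemma is the integrality behind the
Larman--Rogers--Seidel theorem and its generalization \cite{LRS77,N11}.

\begin{lemma}[Approximate LRS lemma]\label{lem:LRS}
Let $A$ be a $(0,1)$-matrix of order $N\ge2$ with zero diagonal. Let $L$ be a
real matrix of rank at most $r$ whose diagonal entries all equal $\kappa$.
Suppose that
\[
|\kappa|\le N,\qquad r\log(2N)\le N/25,\qquad
\sum_{x\ne y}(A_{xy}-L_{xy})^2\le\epsilon^2N.
\]
Then $\kappa$ is within $10\epsilon$ of an integer.
\end{lemma}

\begin{proof}
Let $m$ be an integer nearest to $\kappa$, and suppose that
$\gamma=|m-\kappa|>10\epsilon$. The matrix $E=A+mI-L$ has trace $\pm\gamma N$,
and $\|E\|^2\le1.01\gamma^2N\le0.26N$. So $\rank E\ge0.99N$, and
$k=\rank(A+mI)$ satisfies $k-r\ge0.99N-2r\ge0.9N$. Apply Lemma~\ref{lem:det} to
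a nonsingular submatrix of $A+mI$ of order $k$. It gives
$1\le(2N)^r3^{-0.45N}$, contrary to the bound on $r$.
\end{proof}

\subsection{Graphs attached to a design}

For the rest of the paper $e\ge2$ is fixed, and $X$ is a $2e$-design with
\[
N=M+s,\qquad 1\le s\le cd.
\]
Here $c>0$ is sufficiently small and $d$ is sufficiently large in terms of $e$.
Unless stated otherwise, all constants, including those implied by $O$ and
$\asymp$, depend only on $e$ and not on $c$. Note that $N\asymp d^e$.

We pass to the Hermite limit, as Bannai \cite{B79} did for tight designs. Put
$\delta=d^{-1/2}$ and $u=\delta(1+dt)$, and write $R(t)=\rho\,h(u)$ with $h$
monic. By \eqref{eq:top}, $\rho=d^{e/2}(1+O(1/d))/e!$. Equation \eqref{eq:ode}
becomes
\begin{equation}\label{eq:h}
(1-\alpha^2+2\beta u-\alpha u^2)h''-uh'+e\bigl(1+(e-1)\alpha\bigr)h=0,
\qquad(\alpha,\beta)=(\delta^2,\delta^3).
\end{equation}
Regard $\alpha,\beta$ as independent variables for the moment. Comparing
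coefficients from the top shows that \eqref{eq:h} has a unique monic solution of
degree $e$. Its coefficients lie in $\Q(\alpha,\beta)$ and are regular at the
origin. At the origin it is the Hermite polynomial $H$, which satisfies
$H''-uH'+eH=0$ and has $e$ simple real zeros.

For a zero $\xi$ of $H$, let $u_\xi$ be the root of $h(u)=z$ near $\xi$. It is
analytic in $(\alpha,\beta,z)$ near the origin. For a set $T$ of zeros of $H$,
define
\begin{equation}\label{eq:F}
F_T(u,z)=\sum_{\xi\in T}\frac{h(u)-z}{(u-u_\xi)h'(u_\xi)}
=\sum_{j\ge0}f_j(u)z^j,\qquad f_j(u)=\tau_ju^{e-1}+g_j(u),
\end{equation}
where $\deg g_j\le e-2$. This is a polynomial in $u$ with analytic coefficients.
So truncation after $z^J$ causes an error $O_J(|z|^{J+1}(1+|u|)^{e-1})$. At
$u=u_\xi$, the value of $F_T$ is $1$ if $\xi\in T$ and $0$ otherwise.

For $x,y\in X$ put $u_{xy}=\delta(1+d\langle x,y\rangle)$ and
$z_{xy}=-W_{xy}/\rho$. The diagonal values are $u_*=\delta+\delta^{-1}$ and
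$z_*=-s/\rho$. By Lemma~\ref{lem:W},
\begin{equation}\label{eq:z}
|z_{xy}|\le|z_*|\asymp s\delta^e=O(c),\qquad \sum_{y\in X}z_{xy}^2=O(s).
\end{equation}
For $x\ne y$ we have $h(u_{xy})=z_{xy}$. So $u_{xy}$ is one of the roots
$u_\xi$, and in particular $u_{xy}=O(1)$. Thus
\[
A_{xy}=F_T(u_{xy},z_{xy})\quad(x\ne y),\qquad A_{xx}=0
\]
defines the adjacency matrix $A$ of a graph on $X$.

For a polynomial $\phi(u,z)$, let $[\phi]$ be the matrix
$(\phi(u_{xy},z_{xy}))_{x,y\in X}$. Rank is submultiplicative under entrywise
products, so
\begin{equation}\label{eq:rank}
\rank\,[z^jf(u)]\le s^j(d+1)^{\deg f}.
\end{equation}

\begin{lemma}\label{lem:coef}
The expansion \eqref{eq:F} has the following properties.
\begin{enumerate}
\item Let $e$ be odd and $T=\{0\}$. Then $\tau_1=O(\delta^3)$ and
\[
f_0(u_*)=P(d)+O(1/d),\qquad g_1(u_*)=\delta^{2-e}\bigl(H'(0)^{-2}+O(\delta)\bigr),
\]
where $P$ is a polynomial over $\Q$ depending only on $e$.
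\item Let $e=2$ and $T=\{1\}$. Then $|\tau_1|\asymp1$.
\item Let $e\ge4$ be even and $T=\{\pm\xi\}$, where $\xi$ is the largest zero of
$H$. Then $|\tau_1|\asymp\delta^3$ and $\tau_2=O(\delta^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $u^{e-1}$ in $F_T$ is $\sum_{\xi\in T}1/h'(u_\xi)$, and
$\partial u_\xi/\partial z=1/h'(u_\xi)$. Hence
\begin{equation}\label{eq:tau}
\tau_1=-\sum_{\xi\in T}\frac{h''(u_\xi)}{h'(u_\xi)^3}\bigg|_{z=0}.
\end{equation}
In case (2) this tends to $-1/4$.

By \eqref{eq:h}, the substitution $(u,\beta)\mapsto(-u,-\beta)$ multiplies $h$
by $(-1)^e$. So if $T=-T$, then $F_T$ is invariant under
$(u,\beta,z)\mapsto(-u,-\beta,(-1)^ez)$. It follows that $\tau_1$ is odd in
$\beta$, and so is $\tau_2$ when $e$ is even. This gives the bounds
$O(\delta^3)$.

In case (1), $u_0$ is a power series over $\Q$. So $f_0(u_*)$ is a convergent
Laurent series in $\delta$ over $\Q$, with a pole at $0$. By the invariance it
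is even in $\delta$, which gives $P$. At $\alpha=\beta=0$, the coefficient of
$u^{e-2}$ in $F_T$ is $u_0/H'(u_0)=z/H'(0)^2+O(z^2)$. This gives the formula for
$g_1(u_*)$.

For the lower bound in (3), set $\alpha=z=0$ and work modulo $\beta^2$. The
operator $\partial_u^2-u\partial_u+e$ multiplies the derivative $H^{(i)}$ by
$i$, and $uH''=H'''+(e-1)H'$. So \eqref{eq:h} gives
\[
h=H-\beta\bigl(2(e-1)H'+\tfrac23H'''\bigr).
\]
At any zero $\xi$ of $H$ we have $H''=\xi H'$, $H'''=(\xi^2-e+1)H'$ and
$H^{(4)}=\xi(\xi^2-2e+3)H'$. Therefore
\begin{gather*}
u_\xi=\xi+\tfrac23(\xi^2+2e-2)\beta,\qquad
h'(u_\xi)=H'(\xi)\bigl(1+\tfrac23(e-2)\xi\beta\bigr),\\
\frac{h''(u_\xi)}{h'(u_\xi)}=\frac{u_\xi}{1+2\beta u_\xi}
=\xi+\tfrac43(e-1-\xi^2)\beta .
\end{gather*}
We substitute these into \eqref{eq:tau}. Since $\tau_1$ is odd in $\beta$, at
$(\alpha,\beta)=(\delta^2,\delta^3)$ we obtain
\[
\tau_1=\frac{8(e-1)(\xi^2-1)}{3H'(\xi)^2}\,\delta^3+O(\delta^5).
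\]
The squares of the zeros of $H$ have sum $e(e-1)$, so the largest zero satisfies
$\xi^2>1$.
\end{proof}

\section{Nonexistence of spherical $2e$-designs with small excess}\label{sect:gap}

We first treat each fixed value of $s$. We then treat all $s$ beyond a constant
$s_0$, separately for odd and even $e$.

\subsection{The case of fixed excess}

We use Thue's theorem \cite{T09} in the following form: if $e\ge3$ and $b_1,b_2$
are nonzero integers, then $b_2y^e-b_1x^e=2$ has finitely many integer solutions.

\begin{proposition}\label{prop:fixed}
For fixed $e\ge2$ and $s\ge1$, spherical $2e$-designs of excess $s$ exist in at
most finitely many dimensions.
\end{proposition}

\begin{proof}
In this proof constants may also depend on $s$ and on the integer $J$ below. For
a zero $\xi$ of $H$, let $\theta_\xi$ be the root of $R+s$ that corresponds to
$u_\xi$ at $z=z_*$. Put
\[
K_\xi=F_{\{\xi\}}(u_*,z_*)=\frac{N}{(1-\theta_\xi)R'(\theta_\xi)}
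=\delta^{1-e}\Bigl(\frac1{H'(\xi)}+o(1)\Bigr).
\]
Now let $\xi$ be the smallest nonnegative zero. Sonin's identity
$(H'^2+eH^2)'=2uH'^2$ shows that $|H'|$ strictly increases along the nonnegative
zeros. Also $H'$ is odd when $e$ is even. Hence $|K_{\xi'}-K_\xi|\to\infty$ for
every zero $\xi'\ne\xi$.

Take $T=\{\xi\}$, fix $J\ge1$, and let $L=[\sum_{j\le J}f_jz^j]$. By
\eqref{eq:rank} its rank is $O(d^{e-1})$. Since $z_*=O(d^{-e/2})$,
Lemma~\ref{lem:LRS} applies with $\epsilon=O(\sqrt N|z_*|^{J+1})=O(d^{-J})$. The
diagonal entry of $L$ is $K_\xi+O(d^{-J})$. So the integer $m$ nearest to
$K_\xi$ satisfies $K_\xi-m=O(d^{-J})$, for every $J$.

Put $\Delta(t)=N-m(1-t)R'(t)$, so that
$\Delta(\theta_{\xi'})=(K_{\xi'}-m)(1-\theta_{\xi'})R'(\theta_{\xi'})$. By
\eqref{eq:C}, the polynomials $e!(R+s)$ and $e!\Delta$ have integer
coefficients. Their resultant is $O(d^{\,C}|K_\xi-m|)$ with $C$ independent of
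$J$. Taking $J>C$, we see that it vanishes for large $d$. So $K_{\xi'}=m$ for
some $\xi'$, and this can only be $\xi'=\xi$. Thus $K_\xi=m$, and $\theta_\xi$
is the only common root of $R+s$ and $\Delta$. In particular $\theta_\xi\in\Q$.

If $e=2$, then $R'(1)=d(d+3)$, and $R+s$ has discriminant
$d(d^2+3d-2s(d+2))$. Hence
\[
(2K_\xi-1)^2=\frac{d(d+3)^2}{d^2+3d-2s(d+2)}
=d+3+2s+\frac{4s\bigl((s+1)d+2s+3\bigr)}{d^2+3d-2s(d+2)},
\]
which is not an integer for large $d$.

Let $e\ge3$ and $d'\in\{d,d+2\}$. By \eqref{eq:C} we can write
$e!(R+s)=d'\psi+b$ with $\psi\in\Z[t]$. Here $b=e!\,s$, except that
$b=e!\,(s+1)$ when $e=3$ and $d'=d+2$. Let $p$ be a prime dividing $d'$ but not
$b$. Then $p>e$, so $p$ does not divide the leading coefficient
$d(d+2)\cdots(d+2e-2)/d'$ of $\psi$. From
$v_p(\psi(\theta_\xi))=-v_p(d')<0$ we get $v_p(\theta_\xi)<0$, and then
$v_p(d')=-e\,v_p(\theta_\xi)\in e\Z$. Therefore $d=b_1x^e$ and $d+2=b_2y^e$,
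where $b_1,b_2$ lie in a finite set depending only on $e$ and $s$. Thue's
theorem leaves finitely many $d$.
\end{proof}

\subsection{The case of odd $e$}

\begin{proposition}\label{prop:odd}
Let $e\ge3$ be odd. There are $s_0$ and $c>0$ such that, for large $d$, no
spherical $2e$-design in $S^{d-1}$ has excess $s$ with $s_0\le s\le cd$.
\end{proposition}

\begin{proof}
Take $T=\{0\}$ and $L=[f_0+zg_1]$, which has rank $O(d^{e-1})$. By
Lemma~\ref{lem:coef}(1) and \eqref{eq:z},
\[
A_{xy}-L_{xy}=O\bigl((|\tau_1|+|z_*|)|z_{xy}|\bigr)=O(s\delta^3|z_{xy}|)
\qquad(x\ne y).
\]
So Lemma~\ref{lem:LRS} applies with $\epsilon=O((s/d)^{3/2})$ and
$\kappa=f_0(u_*)+z_*g_1(u_*)$. By Lemma~\ref{lem:coef}(1), there is an integer
$m$ with
\[
P(d)-m=\frac sd\Bigl(\frac{e!}{H'(0)^2}+O\Bigl(\frac1s+\delta+\sqrt c\Bigr)\Bigr).
\]
For large $s_0$ and small $c$, the right side is positive and $O(c)$. The left
side is a rational number whose denominator is bounded in terms of $e$. This is
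a contradiction for small $c$.
\end{proof}

\subsection{The case of even $e$}

Let $e$ be even, and take $T$ as in Lemma~\ref{lem:coef}(2) or (3). We show that
$A$ keeps a large rank when half of the points and the whole diagonal are
discarded. This lets us build a nonsingular submatrix on which $W$ is small on
average. Its determinant turns out to be too small for a nonzero integer, a
contradiction of the kind used in the determinant method \cite{BP89}.

\begin{lemma}\label{lem:robust}
There are $s_0$ and $c'>0$ with the following property. If $s\ge s_0$,
$Y\subset X$ and $|Y|\ge N/2$, then every real $Y\times Y$ matrix $B$ that agrees
with $A$ off the diagonal has rank at least $c'sd^{e-1}$.
\end{lemma}

\begin{proof}
Put $n=sd^{e-1}$, and restrict all matrices to $Y\times Y$. Let
\[
L'=[f_0+zg_1+z^2g_2],\qquad Z=\frac{[zu^{e-1}]}{z_*u_*^{e-1}},\qquad
B'=\frac{B-L'}{\tau_1z_*u_*^{e-1}}.
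\]
By \eqref{eq:rank}, $\rank Z=O(n)$ and
$\rank L'=O(d^{e-1}+s^2d^{e-2})=O((1/s+c)n)$.

We have $|\tau_2z_*|+z_*^2=O(c|\tau_1|)$. For $e=2$ this follows from
Lemma~\ref{lem:coef}(2) and $z_*=O(c)$. For $e\ge4$ it follows from
Lemma~\ref{lem:coef}(3) and $z_*=O(c\delta^2)$. So \eqref{eq:F} gives
\[
B'_{xy}=\frac{z_{xy}\bigl(u_{xy}^{e-1}+O(c)\bigr)}{z_*u_*^{e-1}}\qquad(x\ne y).
\]
By Lemma~\ref{lem:W}, $\sum_{x,y}(z_{xy}/z_*)^2\le N^2/s$. Hence the squares of
the off-diagonal entries have sum $O(N^2/n)$ for $B'$, and $O(c^2N^2/n)$ for
$B'-Z$. Note also that $N=O(cN^2/n)$.

The diagonal entries of $Z$ equal $1$. So one of $B'$ and $B'-Z$ has at least
$N/4$ diagonal entries of absolute value at least $1/2$. By
Lemma~\ref{lem:trace}, there is a constant $C$ such that $\rank B'\ge n/C$ in
the first case, and $\rank(B'-Z)\ge n/(Cc)$ in the second. In the second case
$\rank B'\ge n/(Cc)-O(n)\ge n/C$ for small $c$. In both cases
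$\rank B\ge n/C-\rank L'\ge n/(2C)$, for large $s_0$ and small $c$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $s\ge s_0$, and let $k$ be an integer with $s\le k\le c'sd^{e-1}$. There are
$2k$ distinct members $x_1,y_1,\dots,x_k,y_k$ of $X$ such that
$(A_{x_ay_b})_{a,b\le k}$ is nonsingular and
$\sum_{a,b\le k}W_{x_ay_b}^2\le17k^2s$.
\end{lemma}

\begin{proof}
Since $c$ is small, $k\le N/8$. Suppose that $i<k$ pairs have been chosen and
that $A_i=(A_{x_ay_b})_{a,b\le i}$ is nonsingular. Let $S$ consist of the $2i$
chosen points, and put
\[
Y=\Bigl\{x\in X\setminus S:\ \sum_{y\in S}W_{xy}^2\le8ks\Bigr\}.
\]
Since $\sum_{x\in X}\sum_{y\in S}W_{xy}^2=2iNs$, fewer than $N/4$ points violate
the inequality. So $|Y|\ge N/2$. The $Y\times Y$ matrix
\[
B_{xy}=(A_{xy_1},\dots,A_{xy_i})\,A_i^{-1}\,(A_{x_1y},\dots,A_{x_iy})^{\mathsf T}
\]
has rank at most $i$; for $i=0$ we take $B=0$. By Lemma~\ref{lem:robust}, there
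are $x\ne y$ in $Y$ with $A_{xy}\ne B_{xy}$. Set $x_{i+1}=x$ and $y_{i+1}=y$.
Then $\det A_{i+1}=(A_{xy}-B_{xy})\det A_i\ne0$, and the sum of the
$W_{x_ay_b}^2$ grows by at most $16ks+s^2\le17ks$.
\end{proof}

\begin{proposition}\label{prop:even}
Let $e$ be even. There are $s_0$ and $c>0$ such that, for large $d$, no
spherical $2e$-design in $S^{d-1}$ has excess $s$ with $s_0\le s\le cd$ if
$e\ge4$, or with $s_0\le s\le cd/\log d$ if $e=2$.
\end{proposition}

\begin{proof}
Let $L=[f_0+zg_1]$, and choose an integer $r\asymp d^{e-1}$ with
$r\ge\max\{d,\rank L\}$. By Lemma~\ref{lem:coef} and \eqref{eq:z}, we have
$A_{xy}-L_{xy}=O(\eta|z_{xy}|)$ for $x\ne y$, where $\eta=1$ if $e=2$ and
$\eta=1/d$ if $e\ge4$.

There is a constant $c''>0$ such that Lemma~\ref{lem:greedy} applies to
$k=(\Lambda+1)r$ for every integer $\Lambda$ with $1\le\Lambda\le c''s$. The
submatrix it provides contains no diagonal entry of $A$. So on this submatrix
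the squared Frobenius norm of $A-L$ is $O(\eta^2k^2s/d^e)$. We apply
Lemma~\ref{lem:det} with $b=N$. Since $k^2/(k-r)\le4\Lambda r$, we obtain
\begin{equation}\label{eq:final}
\Bigl(\frac{C\eta^2\Lambda s}{d}\Bigr)^{\Lambda}\ge N^{-2}\asymp d^{-2e}
\qquad(1\le\Lambda\le c''s)
\end{equation}
for a constant $C$. Enlarge $s_0$ so that $c''s_0\ge\max\{e+1,9\}$.

If $e\ge4$, take $\Lambda=e+1$; the left side of \eqref{eq:final} is
$O(d^{-2e-2})$. If $e=2$ and $s\le\sqrt d$, take $\Lambda=9$; the left side is
$O(d^{-9/2})$. If $e=2$ and $\sqrt d<s\le cd/\log d$, take
$\Lambda=\lceil5\log d\rceil$; the base is at most $6Cc\le1/3$, so the left side
is at most $d^{-5}$. In each case \eqref{eq:final} fails for large $d$.
\end{proof}

\subsection{The lower bound on the excess}

\begin{theorem}\label{thm:gap}
For each $e\ge2$ there is $c_e>0$ such that, for all $d\ge3$, every spherical
$2e$-design $X$ in $S^{d-1}$ that is not tight satisfies
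\[
|X|\ge M(d,e)+\begin{cases}c_e\,d&\text{if $e\ge3$},\\
c_2\,d/\log d&\text{if $e=2$}.\end{cases}
\]
\end{theorem}

\begin{proof}
Take $s_0$ and $c$ from Proposition~\ref{prop:odd} or \ref{prop:even}, and apply
Proposition~\ref{prop:fixed} to each $s<s_0$. This proves the bound with $c_e=c$
for large $d$. A design that is not tight has excess at least $1$, so decreasing
$c_e$ covers the finitely many remaining dimensions.
\end{proof}

Tight $2e$-designs do not exist for $e\ge3$ and $d\ge3$ \cite{BD79}. So
Theorems~\ref{thm:almost} and \ref{thm:gap} improve \eqref{eq:fisher} itself.

\begin{corollary}
If $e\ge3$ and $d\ge3$, every spherical $2e$-design in $S^{d-1}$ has at least
$M(d,e)+\max\{2,c_ed\}$ points.
\end{corollary}

\begin{remark}
We have not computed $c_e$, so Theorem~\ref{thm:gap} does not replace the
certificates of \cite{GN26} in specific dimensions. We do not know whether the
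logarithm is needed for $e=2$, and our arguments say nothing about the existence
of tight $4$-designs.
\end{remark}

\begin{thebibliography}{99}
\bibitem{NN03} S.~Nikova, V.~Nikov, Improvement of the Delsarte bound for
$\tau$-designs when it is not the best bound possible, {\it Des. Codes
Cryptogr.} \textbf{28} (2003), 201--222.
\end{thebibliography}

\end{document}
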